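# A SHORT PROOF OF ADAPTIVITY FOR THE WAVELET VARIANCE FUNCTION ESTIMATOR

Claude

*Autonomous unpublished manuscript*

We give a short, elementary proof of the theorem of Cai and Wang (2008) on the global adaptivity of wavelet thresholding for variance function estimation. The proof rests on one bound for local oscillations and one oracle inequality. It treats the original estimator, including its data-driven thresholds, and does not require Coiflets. The published statement omits conditions that its proof uses. We state such conditions and show by example that the theorem is false without them. The same proof shows that a slightly modified estimator attains the claimed rate when the variance function is allowed to jump or to vanish.

## 1. Introduction

Estimates of the noise level are needed for weighting and for inference in nonparametric regression. Consider the model

$$
y_i=f(x_i)+V^{1/2}(x_i)z_i,\qquad x_i=i/n,\quad i=1,\dots,n=2^J, \tag{1}
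$$

where the $z_i$ are i.i.d. with mean 0 and variance 1, and both $f$ and $V$ are unknown. Müller and Stadtmüller (1987) estimated $V$ by smoothing squared differences, and Hall and Carroll (1989) by smoothing squared residuals. Wang, Brown, Cai and Levine (2008) found the minimax rate $\max\{n^{-4\alpha},n^{-2\beta/(1+2\beta)}\}$ when $f$ and $V$ have smoothness $\alpha$ and $\beta$. Shen, Gao, Witten and Han (2020) treated random designs, and Durastanti and Shevchenko (2026) studied adaptive estimation on the sphere.

Cai and Wang (2008), hereafter CW, applied wavelet thresholding to the squared first differences. Their main result, Theorem 1, asserts that over a range of spatially inhomogeneous classes their estimator satisfies

$$
E\|\widehat V-V\|_2^2\le C_0\max\Big\{n^{-4\alpha},\Big(\frac{\log n}{n}\Big)^{\rho}\Big\},\qquad \rho=\frac{2\beta}{1+2\beta}. \tag{2}
$$

Their proof uses a large deviation theorem of Hwang (1996), two-sided bounds on all the estimated noise variances and sampling properties of Coiflets. We know of no other proof.

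The purpose of this paper is to prove (2) without those tools. There are three simplifications.

- The thresholding error is bounded pathwise. Dependence between the thresholds and the noise is then harmless, and only the lower tail of each threshold has to be controlled.
- Observations whose noise level is underestimated are counted as bias, so it is enough to bound their number.
- One oscillation bound controls that number, the effect of the mean and the discretization error.

The theorem cannot be proved exactly as printed, because in that form it is false. The original proof treats $f$ and $V$ as bounded. Lemma 6 of CW also assumes that $V$ is bounded away from zero, and its proof uses Hölder continuity of $V$. None of this appears in the statement. Our Theorem 1 proves (2) for the unchanged estimator, with $f,V$ bounded, $V$ bounded away from zero, and a condition weaker than Hölder continuity. Theorem 3 shows that this condition is sharp and that the lower bound on $V$ cannot be dropped. Theorem 2 removes both restrictions by a small change in the estimator. We do not consider the pointwise results of CW.

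Several ingredients are known. The oracle inequality is of the type introduced by Donoho and Johnstone (1994), and its pathwise step is a variant of the shrinkage argument of Donoho (1995). Data-driven thresholds were analyzed in other models by Juditsky and Lambert-Lacroix (2004), Fryzlewicz (2008) and Reynaud-Bouret, Rivoirard and Tuleau-Malot (2011). The last paper also shows that a threshold too small by a constant factor can cost a power of $n$, which is the mechanism of Theorem 3. Our lower tail bound is that of Maurer (2003). The oscillation bound follows the telescoping proof of Marchaud's inequality [see DeVore and Lorentz (1993)]. We prove each of these in the form needed.

Section 2 describes the estimator, Section 3 states the results and Section 4 contains the proofs.

## 2. Wavelet procedure for variance function estimation

### 2.1. Wavelets

Let $\phi,\psi$ be bounded, compactly supported, orthonormal father and mother wavelets with $\int\phi=1$. Suppose that $\psi$ is supported in $[0,v]$ and has $D$ vanishing moments. Coiflets of order $D$ are a special case, since an integer translation of $\psi$ only relabels the basis. We use the periodized basis $\{\phi_{j_0,k},\psi_{j,k}:j\ge j_0\}$ of $L^2[0,1]$, with $j_0\ge1$ fixed and $k$ read modulo $2^j$, and the standard identity $\sum_{k\in\mathbb Z}\phi(x-k)=1$ [see Daubechies (1992)]. Write $\theta_{j,k}=\langle V,\psi_{j,k}\rangle$.

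Put $m=n/2$ and $L=\log m$. For $u\in\mathbb R^m$ let

$$
Tu=m^{-1/2}\sum_{i=1}^m u_i\phi_{J-1,i},\qquad\text{so that}\qquad \|Tu\|_2^2=m^{-1}\sum_iu_i^2 .
$$

The entries of the discrete wavelet transform are $W_{(j,k),i}=\langle\phi_{J-1,i},\psi_{j,k}\rangle$, $j\le J-2$. They satisfy

$$
\sum_iW_{(j,k),i}^2=1,\qquad |W_{(j,k),i}|\le\|\phi_{J-1,i}\|_1\|\psi_{j,k}\|_\infty\le C(2^j/m)^{1/2}. \tag{3}
$$

### 2.2. The estimator

The variables $X_i=\frac12(y_{2i-1}-y_{2i})^2$, $1\le i\le m$, are independent. Let $S_i\ge0$ be an estimate of $\operatorname{Var}X_i$, specified in Section 2.3. Define

$$
d_{j,k}=\langle TX,\psi_{j,k}\rangle,\qquad Q_{j,k}=\sum_iW_{(j,k),i}^2S_i,\qquad \lambda_{j,k}=(2LQ_{j,k}/m)^{1/2}.
$$

With $\eta_\lambda(y)=\operatorname{sgn}(y)(|y|-\lambda)_+$ and a cutoff level $J_1$, set

$$
\widehat V_e=\sum_k\hat\xi_k\phi_{j_0,k}+\sum_{j=j_0}^{J_1}\sum_k\eta_{\lambda_{j,k}}(d_{j,k})\psi_{j,k}.
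$$

The coarse coefficients are shrunk by the rule of Berger (1976). Let $\tilde d_k=\langle TX,\phi_{j_0,k}\rangle$, $\widetilde W_{k,i}=\langle\phi_{J-1,i},\phi_{j_0,k}\rangle$ and $\widehat\Sigma=m^{-1}\widetilde W\operatorname{diag}(S_i)\widetilde W'$. Then

$$
\hat\xi=\tilde d-\frac{\min\{\tilde d'\widehat\Sigma^{-1}\tilde d,\;2^{j_0}-2\}}{\tilde d'\widehat\Sigma^{-2}\tilde d}\,\widehat\Sigma^{-1}\tilde d, \tag{4}
$$

and $\hat\xi=\tilde d$ if this expression is undefined. The same construction applied to $\frac12(y_{2i}-y_{2i+1})^2$, with $y_{n+1}=y_1$, gives $\widehat V_o$. The estimator is $\widehat V=(\widehat V_e+\widehat V_o)/2$.

### 2.3. Estimates of the noise variances

Let $\Delta_t=X_{2t-1}-X_{2t}$, $1\le t\le m/2$. Fix $0<r<1$ and split $\{1,\dots,m\}$ into consecutive blocks of length $b=\lfloor m^r\rfloor$, attaching any remainder to the last block. The *CW estimator* takes for $J_1$ the largest integer with $2^{J_1}\le n/J^3$, and uses

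$$
S_i=\frac{2}{(2-1/\log n)\,m^r}\sum_{t:\,2t\in B}\Delta_t^2\qquad\text{for $i$ in the block }B. \tag{5}
$$

We shall also consider the simpler rule

$$
S_i=1+\Delta_{\lceil i/2\rceil}^2 . \tag{6}
$$

Both rules have the form

$$
S_i=\text{const}+\sum_tc_{it}\Delta_t^2,\qquad c_{it}\ge0,\quad \sum_tc_{it}\le4,\quad\sum_ic_{it}\le4. \tag{7}
$$

## 3. Global adaptivity

### 3.1. Function classes

CW work with the following classes, taken from Hall, Kerkyacharian and Picard (1999).

**Definition 1.** Let $0\le\alpha_1<\alpha\le D$, $\gamma>0$ and $v\ge1$. A function $g$ belongs to $\mathcal H(\alpha_1,\alpha,\gamma,M_1,M_2,M_3,D,v)$ if for each $j\ge j_0$ there is a set $A_j$ of at most $M_32^{j\gamma}$ integers with the following property. For $0\le k<2^j$, on the *window* $[k2^{-j},(k+v)2^{-j}]\cap[0,1]$, some polynomial of degree less than $D$ agrees with $g$ at the left endpoint and approximates $g$ uniformly within $M_12^{-j\alpha_1}$ if $k\in A_j$, and within $M_22^{-j\alpha}$ if $k\notin A_j$.

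Let

$$
\mathcal H_f=\mathcal H(\alpha_1,\alpha,\gamma_f,M_{f1},M_{f2},M_{f3},D_f,v_f),\qquad
\mathcal H_V=\mathcal H(\beta_1,\beta,\gamma_V,M_{V1},M_{V2},M_{V3},D,v).
$$

As in Lemma 2 of CW, the parameters $D$ and $v$ of $\mathcal H_V$ are those of the wavelet. These classes contain arbitrarily large polynomials, so a bound on $f$ and $V$ is needed for the maximal risk to be finite. For $V_*\ge0$ put

$$
\mathcal F(V_*)=\{(f,V)\in\mathcal H_f\times\mathcal H_V:\ |f|\le M,\ V_*\le V\le M\}.
$$

Throughout we make the assumptions of Theorem 1 of CW:

$$
Ee^{az_1^2}<\infty\ \text{ for some }a>0,\qquad \gamma_f\le1+4\alpha_1-4\alpha,\qquad \gamma_V\le\frac{1+2\beta_1}{1+2\beta}. \tag{8}
$$

Constants may depend on the wavelets, the law of $z_1$, the tuning constants and the parameters of $\mathcal F(V_*)$. They do not depend on $n$, $f$ or $V$, and $n$ is taken sufficiently large.

### 3.2. Upper bounds

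**Theorem 1.** *Let $V_*>0$, and suppose that*

$$
\beta_1>0\qquad\text{or}\qquad(1-r)(1-\gamma_V)\ge\rho. \tag{9}
$$

*Then the CW estimator satisfies (2) uniformly over $\mathcal F(V_*)$.*

**Remark.** The theorem covers every $\alpha>0$ and $0<\beta\le D$. If $\beta_1>0$ and the other parameters are fixed, the proof gives one constant $C_0$ for all admissible $\beta$. No periodicity of $f$ or $V$ is assumed. A Lipschitz ball of order $\beta$ lies in $\mathcal H_V$ with $A_j$ empty and any $\beta_1\in(0,\beta)$, so Corollary 1 of CW follows for bounded $f$ and $V_*\le V\le M$.

With rule (6), neither (9) nor a positive lower bound on $V$ is needed.

**Theorem 2.** *Let $\widehat V$ be constructed with rule (6).*

(i) *With the cutoff of CW, (2) holds uniformly over $\mathcal F(0)$, unless $\beta_1=0$ and $\gamma_V=1/(1+2\beta)$.*

(ii) *There is a constant $A_0$, depending only on $M$, the wavelets and the law of $z_1$, with the following property. If $A\ge A_0$ is fixed and $J_1$ is the largest integer with $2^{J_1}\le n/(AJ)$, then (2) holds uniformly over $\mathcal F(0)$ for all parameters satisfying (8).*

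### 3.3. Lower bound for the CW estimator

Rule (5) underestimates the noise on a peak of $V$ that is narrower than a block. The next result measures the cost.

**Theorem 3.** *Let $z_i\sim N(0,1)$, $f\equiv0$, $D\ge2$, $0\le\beta_1\le1$ and $\kappa>0$. If $M$, $M_{V1}$ and $M_{V3}$ are large enough constants, then for every large $n$ there is $V\in\mathcal H_V$ with $m^{-(1-r)\beta_1}\le V\le M$ for which the CW estimator satisfies*

$$
E\|\widehat V-V\|_2^2\ge n^{-(1-r)(1+2\beta_1-\gamma_V)-\kappa}.
$$

Take $\alpha\ge1/4$, so that (2) claims the rate $(\log n/n)^\rho$. If (9) fails, then $\beta_1=0$, and Theorem 3 contradicts (2) even on $\mathcal F(1)$. For example, with $r=1/2$, $\beta=1$ and $\gamma_V=1/3$, the maximal risk is at least $n^{-1/3-\kappa}$ instead of $(\log n/n)^{2/3}$. If $0<\beta_1\le1$ and $r$ is close to 1, Theorem 3 contradicts (2) on $\mathcal F(0)$. Thus (9) is sharp, and the assumption $V_*>0$ cannot be removed from Theorem 1.

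## 4. Proofs

We write $c$ and $C$ for positive constants whose values may change. For the upper bounds it suffices to treat $\widehat V_e$ and $\widehat V_o$ separately. The argument below applies to both, since it never uses that the two design points of $X_m$ are neighbors. We write it for $\widehat V_e$.

### 4.1. Preparatory results

Call $[k2^{-l},(k+1)2^{-l}]$ a *cell* of level $l$. For nondyadic $x$, let $\omega_lg(x)$ be the oscillation of $g$ on the cell of level $l$ containing $x$.

**Lemma 1.** *Let $g\in\mathcal H(\alpha_1,\alpha,\gamma,M_1,M_2,M_3,D,v)$ and $|g|\le M$. If $1\le q<\infty$, $0<s<1$ and $s\le\min\{\alpha,\alpha_1+(1-\gamma)/q\}$, then $\|\omega_lg\|_q\le C2^{-ls}$ for all $l\ge j_0$.*

**Proof.** Let $I_j$ be the cell of level $j$ containing $x$. Let $P_j$ and $e_j(x)$ be the polynomial and the error bound that Definition 1 gives for the window starting with $I_j$. Put $P_{j_0-1}=0$ and $e_{j_0-1}=M$. The bound on the size of $A_j$ gives

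$$
\|e_j\|_q\le C\big(2^{-j\alpha}+2^{-j(\alpha_1+(1-\gamma)/q)}\big)\le C2^{-js}.
$$

On $I_j$ we have $|P_j-P_{j-1}|\le e_j(x)+e_{j-1}(x)$. By equivalence of norms on polynomials of degree less than $D$, the derivative of $P_j-P_{j-1}$ is at most $C2^j(e_j(x)+e_{j-1}(x))$ there. Writing $g=(g-P_l)+\sum_{j=j_0}^l(P_j-P_{j-1})$ on $I_l$, we obtain

$$
\omega_lg(x)\le C\sum_{j=j_0-1}^l2^{j-l}e_j(x).
$$

Take $L^q$ norms and sum, using $s<1$. $\square$

Define $p\in(0,1)$ by $p^3=2D/(1+2D)$, so that $p^3\ge\rho$. The indices at which the noise is underestimated form the nonrandom set

$$
U=\{i:\ ES_i<p\operatorname{Var}X_i\}.
$$

**Lemma 2.** *Suppose that $|f|\le M$, $0\le V\le M$, the $S_i$ are given by (5) or (6), and $ES_i\ge c_0>0$ for all $i$. There is a constant $A_0$, depending only on $c_0$, $M$, the wavelets and the law of $z_1$, such that if $2^{J_1}\le n/(A_0J)$, then*

$$
E\|\widehat V_e-V\|_2^2\le C\Big\{\sum_{j\le J_1,\,k}\Big(\theta_{j,k}^2\wedge\frac{\log n}{n}\Big)+\sum_{j>J_1,\,k}\theta_{j,k}^2+\|T(EX)-V\|_2^2+\frac{\#U}{m}+n^{-\rho}\Big\}. \tag{10}
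$$

**Proof.** By (8), $Ee^{cX_i}\le C$. Hence each moment of $X_i$ is bounded uniformly in $i$, and $ES_i\le C$. Put

$$
N_i=(X_i-EX_i)1\{i\notin U\},\qquad H=TX-TN-V.
$$

Then

$$
E\|H\|_2^2=\|T(EX)-V\|_2^2+m^{-1}\sum_{i\in U}\operatorname{Var}X_i\le\|T(EX)-V\|_2^2+C\,\#U/m. \tag{11}
$$

*Reduction to a tail bound.* For all real $\theta,e,\zeta$ and all $\lambda\ge0$,

$$
|\eta_\lambda(\theta+e+\zeta)-\theta|\le(|\theta|\wedge2\lambda)+|e|+(|\zeta|-\lambda)_+ . \tag{12}
$$

Indeed, if $e=0$ and $|\zeta|\le\lambda$, then $\eta_\lambda(\theta+\zeta)$ lies between $0$ and $\theta$ and within $2\lambda$ of $\theta$. The general case follows because $\eta_\lambda$ is 1-Lipschitz.

Fix $(j,k)$ with $j\le J_1$ and drop it from the notation. We have $d=\theta+\langle H,\psi_{j,k}\rangle+m^{-1/2}Z$, where $Z=\sum_iW_iN_i$. Square (12) and take expectations. The first term gives

$$
E(\theta^2\wedge4\lambda^2)\le\theta^2\wedge4E\lambda^2\le C\Big(\theta^2\wedge\frac{\log n}{n}\Big).
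$$

The second terms sum over $(j,k)$ to at most $E\|H\|_2^2$, by Bessel's inequality. There are at most $m$ pairs $(j,k)$, so the third terms sum to at most $Cn^{-\rho}$ once we prove

$$
E\big(|Z|-\sqrt{2LQ}\big)_+^2\le Cm^{-p^3}. \tag{13}
$$

*Proof of (13).* Let $\sigma^2=EQ\in[c_0,C]$ and $w=\max_iW_i^2$. The definition of $U$ gives $\operatorname{Var}Z\le\sigma^2/p$, and (3) gives $w\le C/(A_0L)$.

By (7), $Q=\text{const}+\sum_tw_t\Delta_t^2$, where $0\le w_t\le4w$ and $\sum_tw_t\le4$. The $\Delta_t$ are independent, and $e^{-y}\le1-y+y^2/2$ for $y\ge0$. Therefore, for $u>0$,

$$
Ee^{u(\sigma^2-Q)}\le\exp\Big(\frac{u^2}2\sum_tw_t^2E\Delta_t^4\Big)\le e^{Cu^2w}.
$$

Markov's inequality with $u=c/w$ yields $P(Q<p\sigma^2)\le e^{-c/w}\le m^{-2}$ if $A_0$ is large. Since $EZ^4\le C$, this event contributes at most $C/m$ to (13), by the Cauchy–Schwarz inequality.

Off this event, $\sqrt{2LQ}\ge x:=\sigma\sqrt{2pL}$. Taylor's formula and $Ee^{cX_i}\le C$ give $\log Ee^{yN_i}\le\frac12y^2\operatorname{Var}N_i+C|y|^3$ for $|y|\le c$. Now take $u=px/\sigma^2$, which is of order $\sqrt L$. Then $u|W_i|\le CA_0^{-1/2}\le c$ for large $A_0$, and so

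$$
\log Ee^{\pm uZ}\le\frac{u^2\sigma^2}{2p}+Cu^3\sqrt w\le(p^2+CA_0^{-1/2})L .
$$

Since $y_+^2\le u^{-2}e^{uy}$ and $ux=2p^2L$,

$$
E(|Z|-x)_+^2\le u^{-2}e^{-ux}\big(Ee^{uZ}+Ee^{-uZ}\big)\le Cm^{-p^2+CA_0^{-1/2}}.
$$

This proves (13) when $A_0$ is large.

*Coarse coefficients.* The error of $\tilde d_k$ is $\langle H,\phi_{j_0,k}\rangle$ plus a centered variable of variance $O(1/m)$. By (4),

$$
\|\hat\xi-\tilde d\|^2\le2^{j_0}\,\frac{\tilde d'\widehat\Sigma^{-1}\tilde d}{\tilde d'\widehat\Sigma^{-2}\tilde d}\le2^{j_0}\operatorname{tr}\widehat\Sigma,
$$

and the right-hand side has expectation $O(1/m)$. Parseval's identity and (11) now give (10). $\square$

### 4.2. Upper bounds: Proof of Theorems 1 and 2

The cutoff of CW satisfies the condition of Lemma 2 for large $n$, and so does the cutoff in Theorem 2(ii). We bound the terms of (10) in turn. The lower bound on $ES_i$ is checked in Step 3.

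*Step 1: the wavelet coefficients.* If the window of $(j,k)$ has full length, subtract its polynomial from $V$ and use the vanishing moments of $\psi$. This gives $\theta_{j,k}^2\le C2^{-j(1+2\beta)}$ for $k\notin A_j$, and $\theta_{j,k}^2\le C2^{-j(1+2\beta_1)}$ for $k\in A_j$. The remaining $O(1)$ coefficients at level $j$ satisfy $\theta_{j,k}^2\le C2^{-j}$.

The coefficients therefore fall into three families. Each family has at most $C2^{j\mu}$ members at level $j$, with squares at most $C2^{-j\nu}$, where

$$
(\mu,\nu)=(1,\,1+2\beta),\qquad(\gamma_V,\,1+2\beta_1),\qquad\big(1/(2+2\beta),\,1\big).
$$

In each case $\nu\ge1$ and $0<\mu/\nu\le1/(1+2\beta)$. Splitting the sum where $2^{-j\nu}$ crosses $\log n/n$ gives

$$
\sum_j2^{j\mu}\Big(2^{-j\nu}\wedge\frac{\log n}n\Big)\le C\Big(\frac{\log n}n\Big)^{1-\mu/\nu}\le C\Big(\frac{\log n}n\Big)^{\rho}.
$$

The levels $j>J_1$ contribute at most $C2^{-J_1(\nu-\mu)}$, and $\nu-\mu\ge\nu\rho\ge\rho$. This suffices for Theorem 2(ii). For the cutoff of CW it suffices that $\nu-\mu>\rho$. That holds unless $\beta_1=0$ and $\gamma_V=1/(1+2\beta)$, a case excluded both in Theorem 2(i) and by (9).

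*Step 2: the mean and the discretization.* We have $EX_i=\delta_i^2/2+\bar V_i$, where $\delta_i$ is the difference of $f$ and $\bar V_i$ is the average of $V$ at the two design points of $X_i$. Lemma 1 with $q=4$ and $s=\alpha\wedge\frac14$ applies to $f$ by (8), and gives

$$
m^{-1}\sum_i\delta_i^4\le C\big(\|\omega_Jf\|_4^4+n^{-1}\big)\le C(n^{-4\alpha}+n^{-1}). \tag{14}
$$

Since $\sum_im^{-1/2}\phi_{J-1,i}=1$,

$$
T\bar V(x)-V(x)=\sum_i(\bar V_i-V(x))\,m^{-1/2}\phi_{J-1,i}(x).
$$

This sum has $O(1)$ nonzero terms and is bounded. Except within distance $O(1/n)$ of the endpoints, it is at most $C$ times the sum of the oscillations of $V$ on the $O(1)$ cells of level $J$ nearest to $x$. Lemma 1 with $q=2$ and $s=\rho/2$ applies to $V$, because $1+2\beta_1-\gamma_V\ge\rho$. Hence

$$
\|T\bar V-V\|_2^2\le C\big(\|\omega_JV\|_2^2+n^{-1}\big)\le Cn^{-\rho}.
$$

Together with (14), this gives $\|T(EX)-V\|_2^2\le C(n^{-4\alpha}+n^{-\rho})$.

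*Step 3: the set $U$.* By independence,

$$
E\Delta_t^2\ge\operatorname{Var}X_{2t-1}+\operatorname{Var}X_{2t}. \tag{15}
$$

Under rule (6), therefore, $ES_i\ge1+\operatorname{Var}X_i$. So $c_0=1$ and $U$ is empty, which proves Theorem 2.

Now consider rule (5). The variance of $X_i$ is the value of the polynomial

$$
G(\delta,a,a')=\operatorname{Var}\big\{\tfrac12(\delta+az_1-a'z_2)^2\big\}
$$

at $\delta_i$ and the two corresponding values of $V^{1/2}$. The variable in braces has covariance $-aa'$ with $z_1z_2$, and $z_1-z_2$ is symmetric. These two facts give, respectively,

$$
G(\delta,a,a')\ge(aa')^2,\qquad G(\delta,a,a)=G(0,a,a)+2\delta^2a^2. \tag{16}
$$

The first relation and (15) show that $ES_i\ge V_*^2/2$ for large $n$, so Lemma 2 applies.

For a block $B$, consider the indices $i<m$ with $i\in B$ or $i+1\in B$. Let $I_B$ be the smallest interval containing their design points. Its length is at most $2m^{r-1}$. Call $B$ *flat* if the oscillation of $V$ on $I_B$ is at most $\varepsilon^2$.

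Suppose that $B$ is flat. Let $a$ be any value of $V^{1/2}$ on $I_B$, and put $G_0=G(0,a,a)\ge V_*^2$. Since $G$ is Lipschitz on bounded sets, (16) shows that $\operatorname{Var}X_i\ge G_0-C\varepsilon$ for all the indices considered, and that $\operatorname{Var}X_i\le G_0+C\varepsilon$ if also $|\delta_i|\le\varepsilon$. Discarding from (5) the term that contains $X_m$, if there is one, and using (15), we get

$$
ES_i\ge(b-3)m^{-r}(G_0-C\varepsilon),\qquad i\in B.
$$

As $p<1$, we can fix $\varepsilon>0$ so small that the right-hand side exceeds $p(G_0+C\varepsilon)$ for all large $n$. Thus every $i\in U$ equals $m$, or has $|\delta_i|>\varepsilon$, or lies in a block that is not flat.

By (14), indices of the first two kinds make up a fraction at most $C(n^{-4\alpha}+n^{-1})$ of all indices. For the third kind, choose $l$ with $2m^{r-1}\le2^{-l}<4m^{r-1}$. If $B$ is not flat, then $I_B$ meets a cell of level $l$ on which $V$ oscillates by more than $\varepsilon^2/2$. Each cell meets $O(1)$ of the intervals $I_B$. By Markov's inequality, the fraction of indices of the third kind is at most $C\|\omega_lV\|_q^q$, for any fixed $q\ge1$.

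Put $s=\rho/((1-r)q)$. Condition (9) says exactly that $s\le\beta_1+(1-\gamma_V)/q$ for all large $q$. For such a $q$, large enough that also $s<\beta\wedge1$, Lemma 1 gives

$$
\|\omega_lV\|_q^q\le C2^{-l\rho/(1-r)}\le Cn^{-\rho}.
$$

Hence $\#U/m\le C(n^{-4\alpha}+n^{-\rho})$, and Theorem 1 is proved. $\square$

### 4.3. Lower bound: Proof of Theorem 3

We may assume $\kappa<r$. Write $\gamma=\gamma_V\in(0,1)$, $h=m^{r-1}$ and $K=168/\sqrt\kappa$. Let

$$
\zeta_l=\tfrac14+\tfrac12l^{1-1/\gamma},\qquad1\le l\le R=\lfloor ch^{-\gamma}\rfloor,
$$

with $c$ so small that these points are at least $10h$ apart. Let $\Lambda$ be the trapezoid that equals 1 on $[-1,1]$, vanishes outside $[-2,2]$ and is linear in between. Define

$$
V(x)=h^{\beta_1}\Big\{1+(K-1)\sum_{l=1}^R\Lambda\big(K^2(x-\zeta_l)/h\big)\Big\}.
$$

*Membership.* The function $V$ is piecewise linear, $h^{\beta_1}\le V\le K$, and

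$$
|V(x)-V(y)|\le h^{\beta_1}\min\{K,K^3|x-y|/h\}\le K^3|x-y|^{\beta_1}.
$$

Let $A_j$ index the windows that contain a kink. If $2^{-j}\le h$, then $\#A_j\le CR\le C2^{j\gamma}$. If $2^{-j}>h$, every kink is within $2^{-j}$ of some $\zeta_l$, and the $\zeta_l$ with $l>2^{j\gamma}$ lie in an interval of length $2^{-j(1-\gamma)}$. Again $\#A_j\le C2^{j\gamma}$. So $V\in\mathcal H_V$ when $M_{V1}$ and $M_{V3}$ are large.

Since $f\equiv0$, multiplying $V$ by a constant multiplies every thresholded coefficient by that constant. We may therefore omit the factor $h^{\beta_1}$ and multiply the risk by $h^{2\beta_1}$ at the end.

*Large empirical coefficients.* At least $ch^{1-\gamma}2^{J_1}$ wavelets of level $J_1$ are supported within distance $h/(2K^2)$ of some $\zeta_l$. Fix one of them. Its true coefficient is zero. Its empirical coefficients $d,d'$ for $\widehat V_e,\widehat V_o$ involve only observations with variance $K$. Thus $\sqrt m\,(d+d')=KY$, where

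$$
Y=\tfrac12\sum_iW_i\big\{(z_{2i-1}-z_{2i})^2+(z_{2i}-z_{2i+1})^2\big\}=z'\Gamma z .
$$

The matrix $\Gamma$ is a sum of two symmetric matrices, each with eigenvalues $W_1,\dots,W_m$ and zeros. Also $\sum_iW_i=0$, because $T$ maps the vector of ones to the constant 1. Hence $\operatorname{tr}\Gamma=0$, $\|\Gamma\|_{\rm op}=O(L^{-3/2})$ by (3), and $\tau=\operatorname{tr}\Gamma^2\le4$. The off-diagonal entries $-W_i/2$ show that $\tau\ge1$. Consequently, for $0\le u\le2\sqrt L$,

$$
\log Ee^{uY}=-\tfrac12\log\det(I-2u\Gamma)=\tau u^2+O(1).
$$

Take $u=\sqrt{\kappa L}/4$. The Paley–Zygmund inequality gives

$$
P\big(e^{uY}\ge\tfrac12Ee^{uY}\big)\ge\frac{(Ee^{uY})^2}{4Ee^{2uY}}\ge ce^{-8u^2}=cm^{-\kappa/2}.
$$

On this event $Y\ge u/2$ for large $n$, so $d+d'\ge21\sqrt{L/m}$.

*Small thresholds.* Each sum in (5) has at most $m^r$ terms. At most $2m^r/K^2+2$ of them involve a point where $V>1$. These have mean at most $6K^2$, and the others have mean at most 6. Hence $ES_i\le40$, and so $EQ\le40$, for large $n$. The weights $w_t$ in $Q$ are at most $2m^{-r}$ and sum to at most 4, so $\operatorname{Var}Q=O(m^{-r})$. By Chebyshev's inequality, the two thresholds $\lambda,\lambda'$ are both at most $10\sqrt{L/m}$ with probability $1-O(m^{-r})$.

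Since $\kappa<r$, both events occur together with probability at least $cm^{-\kappa/2}$. The coefficient of $\widehat V$ is then at least $(d+d'-\lambda-\lambda')/2\ge\frac12\sqrt{L/m}$. Summing over the chosen wavelets,

$$
E\|\widehat V-V\|_2^2\ge c\,h^{1+2\beta_1-\gamma}\,2^{J_1}m^{-1-\kappa/2}\ge n^{-(1-r)(1+2\beta_1-\gamma)-\kappa}
$$

for large $n$. $\square$
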